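# WEIGHTED TRACES AND EINSTEIN METRICS ON CRITICAL CURRENT GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $G$ be a compact semisimple Lie group and $M$ a closed $n$-manifold. We study Sobolev metrics of the critical order $n/2$ on $C^\infty(M,G)/G$. For every odd $n$, the Möbius invariant metric over $S^n$ is Einstein, with an explicit constant, for all weights in the odd class. For even $n$, where the Wodzicki residue replaces the weighted trace, there is a positive definite Einstein metric over every $M$, and over every conformal class if $n\neq4$. The critical GJMS operator solves the Einstein equation exactly when $n\le 4$ or $M$ is locally conformally flat. On the circle we find all left invariant weights whose first Chern form is closed.

**Résumé**

On étend aux groupes de courants de Sobolev critiques la propriété d'Einstein du groupe des lacets : sur toute sphère de dimension impaire, à l'aide des traces pondérées, et sur toute variété fermée de dimension paire, à l'aide du résidu de Wodzicki.

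## Introduction

Freed [F] proved that the $H^{1/2}$ metric on the based loop group is Kähler–Einstein, provided the trace over the Lie algebra is taken first. Cardona, Ducourtioux, Magnot and Paycha [CDMP, Propositions 6 and 8] obtained this from weighted traces: for a diagonal weight $Q$, the first Chern form is $r_1^Q=-i\omega$, where $\omega$ is the Kähler form. (See also [PR].) They also defined a weighted Ricci curvature on $H^s(M,G)$. They showed that it does not depend on an odd-class weight when $n$ is odd and $s$ is an integer, which leaves out the critical exponent $s=n/2$.

Larrain-Hubach and Pickrell [LP] then proved the Einstein property over surfaces, using the Wodzicki residue. They observed that symmetry should force it over every sphere, if the Ricci curvature could be regularized invariantly. We know of no earlier proof in any dimension $n\ge3$.

The first part of this paper (sections 1–3) computes the Ricci curvature of critical metrics and treats odd dimensional spheres. With $H_n=1+\frac12+\dots+\frac1n$, Theorem 1 gives
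$$\mathrm{Ric}^Q=\frac{1+nH_n}{2\,n!}\;\mathbf g$$
for every odd $n$ and every odd-class weight, diagonal or not. The case $n=1$, namely $\mathrm{Ric}^Q=\mathbf g$, is the Riemannian form of $r_1^Q=-i\omega$.

The second part (sections 4–6) treats even dimensions. The zeta function of the Ricci operator then has a pole, and we use its residue.

- Every conformal class carries a canonical, conformally covariant operator solving the Einstein equation (Theorem 2).
- The critical GJMS operator is a solution if and only if $n\le4$ or the class is locally conformally flat (Theorem 3). With Theorem 1, this confirms the expectation of [LP] for all spheres.
- Positive definite solutions exist over every closed manifold. They exist over every conformal class unless $n=4$, where we give the exact condition (Theorem 4).

Section 7 returns to loops and finds the optimal hypothesis on the weight in the theorem of [CDMP] (Theorem 5).

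The use of the residue and the symmetry argument on spheres come from [LP]. Connes [C] and Ugalde [U] built conformally invariant operators from a different residue. Ponge [Po] studied the logarithmic singularities of GJMS Green functions on the diagonal. The oscillating perturbations of section 6 are in the spirit of Nash [N].

Our constant for $n=2$ is negative, whereas [LP] state a positive one. Their operator has the same residue as ours. In their arXiv version, the factor $1/i$ in the symbol of a commutator is left out, and it occurs twice.

One question remains open here: we do not know whether Einstein metrics exist over odd dimensional manifolds other than spheres.

## 1. Weighted traces and parity

*This section collects the known facts that we need; see [KV], [W] and [CDMP, sections 1–2].*

Throughout, $M$ is closed and connected, and operators are classical pseudo-differential operators. A function also denotes the operator of multiplication by it. We write $\Delta\ge0$ for a Riemannian Laplacian and $\partial^2=\sum\partial_i^2$ on $\mathbb R^n$.

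• *Weighted traces.* Let $V$ be a Euclidean space. A *weight* on $C^\infty(M,V)$ is a real, positive, invertible elliptic operator $Q$ of order $q>0$, self-adjoint for some smooth density. The weighted trace is defined by meromorphic continuation:
$$\mathrm{tr}(AQ^{-z})=\frac{\mathrm{res}\,A}{qz}+\mathrm{tr}^QA+O(z).$$
It is the ordinary trace when $\mathrm{ord}\,A<-n$. The residue is a trace, invariant under transposition. It is the integral of the density
$$\mathrm{res}_yA=(2\pi)^{-n}\Big(\int_{|\xi|=1}\mathrm{tr}\,\sigma_{-n}(A)(y,\xi)\,d\xi\Big)dy .$$
We have
$$\mathrm{tr}^QA-\mathrm{tr}^{Q'}A=-\mathrm{res}\Big(A\Big(\frac{\log Q}{q}-\frac{\log Q'}{q'}\Big)\Big),\tag{1.1}$$
$$\mathrm{tr}^Q[A,B]=-q^{-1}\mathrm{res}\big([\log Q,A]B\big).\tag{1.2}$$

• *Parity.* An operator of integer order is in the *odd class* if its homogeneous components satisfy $\sigma_j(x,-\xi)=(-1)^j\sigma_j(x,\xi)$. It is in the *even class* if this holds with $(-1)^{j+1}$. For example, $\Delta$ is in the odd class and $\Delta^{1/2}$ is in the even class.

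A product of two operators of the same class is in the odd class, and a mixed product is in the even class. Parametrices keep their class. An odd-class weight has even order, and the symbol of its logarithm is $q\log|\xi|$ plus an odd-class symbol. When $n$ is odd, the residue vanishes on the odd class.

**Lemma 1.** *Let $n$ be odd and let $Q$ be a scalar odd-class weight. Then $\mathrm{tr}^Q[A,B]=0$ if $A$ and $B$ are in the same class, or if $\mathrm{ord}A+\mathrm{ord}B\le-n$. Moreover $\mathrm{tr}^Qf=0$ for every function $f$.*

**Proof.** The operator $[\log Q,A]$ has the class of $A$ and order at most $\mathrm{ord}A-1$, so (1.2) gives the first claim. For the second, (1.1) lets us take $Q=\Delta+1$. Then $\mathrm{tr}^Qf$ is the constant term of a heat expansion, which vanishes in odd dimensions. ∎

## 2. The Ricci curvature of a critical metric

Let $\mathfrak g\ne0$ be the Lie algebra of $G$ and $\langle\cdot,\cdot\rangle$ minus its Killing form. We identify $\mathcal G=C^\infty(M,G)/G$ with the group of based maps. Its tangent space at the identity is $C^\infty(M,\mathfrak g)/\mathfrak g$.

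• *Critical metrics.* Let $P$ be a real scalar elliptic operator of order $n$, symmetric for a smooth density $\mu$, whose kernel consists of the constants. Put
$$p(f,h)=\int h\,Pf\,d\mu,\qquad \mathbf g_P(X,Y)=\int\langle PX,Y\rangle\,d\mu .$$
We call the left invariant weak metric $\mathbf g_P$ a *critical metric*. It is Riemannian when $P\ge0$.

Let $\Pi_0$ be the mean value projection and $\Pi=1-\Pi_0$. Let $K$ be the Green operator, so that $PK=KP=\Pi$ and $K\Pi_0=\Pi_0K=0$.

• *The curvature.* Koszul's formula gives the Levi-Civita connection
$$\theta_X=\tfrac12\big(\Pi\,\mathrm{ad}_X+K\,\mathrm{ad}_XP-K\,\mathrm{ad}_{PX}\big),$$
with curvature $\Omega(X,Y)=[\theta_X,\theta_Y]-\theta_{[X,Y]}$. The operator $\theta_X$ kills constants, and $\Omega(X,Y)=0$ when $X$ is constant. We may therefore use arbitrary representatives of tangent vectors. Put
$$\alpha_X=\tfrac12K[\mathrm{ad}_X,P],\qquad\beta_X=\tfrac12K\,\mathrm{ad}_{PX},\qquad\rho_X=\alpha_X-\beta_X .$$
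Here $\alpha_X$ has order $\le-1$ and $\beta_X$ has order $\le-n$. Since $\theta_ZY=\rho_YZ$ and $\theta_X=\rho_X+\Pi\,\mathrm{ad}_X$, the Ricci operator $R(X,Y):Z\mapsto\Omega(Z,X)Y$ is
$$R(X,Y)=\rho_W-\rho_X\rho_Y-\Pi\,\mathrm{ad}_X\rho_Y+\rho_Y\mathrm{ad}_X,\qquad W=\theta_XY.\tag{2.1}$$

Following [CDMP] and [LP], define
$$\mathrm{Ric}^Q=\mathrm{tr}^QR,\qquad\mathrm{Ric}^{\rm res}=\mathrm{res}\,R .$$
These depend on $\mathbf g_P$ but not on $\mu$. Indeed, changing $\mu$ while fixing $p$ changes $R$ by $-\Pi_0'R$, where $\Pi_0'$ is the new mean. This smoothing operator has trace $-\mathrm{tr}(R\Pi_0')=0$.

Write $\rho_{f\otimes a}=\rho_f\otimes\mathrm{ad}_a$, and likewise for $\alpha$ and $\beta$. As $\mathrm{tr}\,\mathrm{ad}_a=0$, (2.1) gives
$$\mathrm{tr}_{\mathfrak g}R(f\otimes a,h\otimes b)=\langle a,b\rangle\big(\rho_f\rho_h+[f,\rho_h]-\Pi_0f\rho_h\big).\tag{2.2}$$

**Proposition 1.** *(i) The form $\mathrm{res}(PfKh)$ is symmetric in $f$ and $h$, and*
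$$\mathrm{Ric}^{\rm res}(f\otimes a,h\otimes b)=-\tfrac12\langle a,b\rangle\,\mathrm{res}(PfKh).$$

*(ii) Let $n$ be odd and $P$ in the even class. Then $\mathrm{Ric}^{\rm res}=0$, and there is a bilinear form $\mathrm{ric}$ such that $\mathrm{Ric}^Q=\mathrm{ric}\otimes\langle\cdot,\cdot\rangle$ for all odd-class weights $Q$ on $C^\infty(M,\mathfrak g)$. If $\mu(M)=1$, $\int f\,d\mu=0$ and $u=Pf$, then*
$$\mathrm{ric}(f,f)=\tfrac14\mathrm{tr}(KuKu)-\tfrac12\mathrm{tr}^{Q_0}(PfKf)\tag{2.3}$$
*for any scalar odd-class weight $Q_0$.*

**Proof.** (i) In (2.2) only $\alpha_f\alpha_h$ can have a residue, and
$$4\,\mathrm{res}(\alpha_f\alpha_h)=\mathrm{res}\big((KfP-f)(KhP-h)\big)=-\mathrm{res}(PhKf)-\mathrm{res}(PfKh).$$
The two terms agree by transposition and cyclicity.

(ii) The operator $PfKh$ is in the odd class, so $\mathrm{Ric}^{\rm res}=0$.

We compare $Q$ with $Q_0\otimes1$ by (1.1). The difference $L$ of the normalized logarithms is an odd-class operator of order $0$. Its principal symbol is real symmetric, because that of $Q$ is hermitian and satisfies $\overline{\sigma(x,\xi)}=\sigma(x,-\xi)=\sigma(x,\xi)$.

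By (2.1), $R(X,Y)$ is an odd-class operator plus
$$R'=-\beta_W+[\mathrm{ad}_X,\beta_Y]+\alpha_X\beta_Y+\beta_X\alpha_Y .$$
The operator $R'$ has order $\le-n$, and $\sigma_{-n}(R')$ is an antisymmetric matrix. Hence $\mathrm{res}(RL)=\mathrm{res}(R'L)=0$. So $\mathrm{Ric}^Q$ does not depend on $Q$, and (2.2) gives its form.

For (2.3) we may take $Q_0$ symmetric for $\mu$, so that $\mathrm{tr}^{Q_0}$ is invariant under transposition. We use Lemma 1 repeatedly. First, $\mathrm{tr}^{Q_0}[f,\rho_f]=0$. Next, $\rho_f1=-f$, so $-\mathrm{tr}(\Pi_0f\rho_f)=\int f^2$. Transposition gives
$$4\,\mathrm{tr}(\alpha_f\beta_f)=\mathrm{tr}^{Q_0}(Kf\Pi u)-\mathrm{tr}^{Q_0}(\Pi fKu)=0 .$$
Finally,
$$4\,\mathrm{tr}^{Q_0}(\alpha_f^2)=2\,\mathrm{tr}^{Q_0}(\Pi f\Pi f)-2\,\mathrm{tr}^{Q_0}(PfKf),\qquad \mathrm{tr}^{Q_0}(\Pi f\Pi f)=-2\!\int f^2 .$$
Adding these terms and $\mathrm{tr}(\beta_f^2)$ gives (2.3). ∎

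## 3. The case of odd dimensional spheres

Let $n$ be odd and $\mu$ the round probability measure on $S^n$. Let $P$ act on the space $\mathcal Y_k$ of spherical harmonics of degree $k$ by
$$p_k=k(k+1)\cdots(k+n-1).$$
The form $p$ is Möbius invariant [Br]. The operator $P$ is an odd polynomial in $\big(\Delta+\frac{(n-1)^2}4\big)^{1/2}$, so it is in the even class.

**Theorem 1.** *For every odd $n$ and every odd-class weight $Q$,*
$$\mathrm{Ric}^Q=\frac{1+nH_n}{2\,n!}\,\mathbf g_P\qquad\text{on }C^\infty(S^n,G)/G .$$

**Proof.** *Step 1: the metric is Einstein.* A Möbius map induces an isometric automorphism of $\mathcal G$. It changes $\mu$ into another density and $Q$ into another odd-class weight. Neither change affects $\mathrm{ric}$, so $\mathrm{ric}$ is Möbius invariant.

By Schur's lemma for $O(n+1)$, the $\mathcal Y_k$ are orthogonal for $e=\mathrm{ric}-\lambda p$, and $e=e_k\int fh$ on $\mathcal Y_k$. Choose $\lambda$ so that $e_1=0$. Let $x_1,\dots,x_{n+1}$ be the coordinate functions and $\zeta=x_1+ix_2$. The complex conformal vector field $V=\nabla\zeta$ satisfies $V\zeta^k=-k\zeta^{k+1}$. The identity
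$$e(V\zeta^k,\bar\zeta^{k+1})+e(\zeta^k,V\bar\zeta^{k+1})=0$$
then shows that $e_k=0$ implies $e_{k+1}=0$. By continuity, $\mathrm{ric}=\lambda p$.

*Step 2: the constant.* We sum (2.3) over $f=x_i$, for which $u=n!\,x_i$. The left side becomes $\lambda\,n!$.

Let $\pi_k$ be the projection on $\mathcal Y_k$ and $w(k)=\sum_i\|\pi_{k+1}x_i\pi_k\|^2_{HS}$. Since $\sum x_i^2=1$, we have $w(0)=1$ and $w(k)+w(k-1)=\dim\mathcal Y_k$. Therefore
$$w(k)=\frac{(k+1)\cdots(k+n-1)}{(n-1)!}.$$
The first term of (2.3) contributes
$$\frac{n!^2}{2}\sum_{k\ge1}\frac{w(k)}{p_kp_{k+1}}=\frac{n!^2}{2(n-1)!}\sum_{k\ge1}\frac1{k(k+1)\cdots(k+n)}=\frac12 .$$

For the second term take $Q_0=\Delta+\frac{(n-1)^2}{4}+\Pi_0$ and put $t=k+\frac n2$. The polynomial $w$ is even in $t$. We have
$$\sum_i\mathrm{tr}(Px_iKx_iQ_0^{-z})=\sum_{k\ge1}w(k)\Big[\frac{k}{k+n}\big(t-\tfrac12\big)^{-2z}+\frac{k+n}{k}\big(t+\tfrac12\big)^{-2z}\Big].$$
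The summand is $t^{-2z}\phi_z(t)$. The expansion of $\phi_z$ at infinity contains only even powers of $t$, with coefficients entire in $z$. The corresponding Hurwitz zeta functions are regular at $z=0$, so the value there is unchanged if we replace $\phi_z$ by $\phi_0$.

As $w(0)=w(-n)=1$, we can write
$$\phi_0=w(k)\Big(2+\frac nk-\frac n{k+n}\Big)=\Phi(k)+\frac nk-\frac n{k+n},$$
where $\Phi$ is a polynomial, even in $t$. The last two terms sum to $nH_n$.

Since $\zeta(-2j,\frac12)=0$ for $j\ge0$, the regularized sum of $\Phi$ over $t\in\frac12+\mathbb N_0$ vanishes. Its regularized sum over $k\ge1$ is thus $-\frac12\sum_{k=-n}^0\Phi(k)$. Now $\Phi(0)=\Phi(-n)=2+nH_{n-1}$. For $-n<k<0$ we have $w(k)=0$, and these values of $\Phi$ add up to $2nH_{n-1}$. Hence $\sum_{k=-n}^0\Phi(k)=4nH_n$, and
$$\sum_i\mathrm{tr}^{Q_0}(Px_iKx_i)=nH_n-2nH_n=-nH_n .$$
So $\lambda\,n!=\frac12+\frac12nH_n$. ∎

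## 4. The Einstein equation in even dimensions

*In sections 4–6 we put $n=2m$ and $c_n=(2\pi)^{-n}|S^{n-1}|$. We fix a metric $g$ on $M$ and take $\mu=\mathrm{vol}_g$.*

• *A local equation.* A critical metric *lies over* $[g]$ if $P$ has principal symbol $|\xi|_g^n$. The change $(g,P)\mapsto(e^{2\phi}g,e^{-n\phi}P)$ preserves this condition and the form $p$.

Expanding $Pf$ in derivatives of $f$ shows that $\mathrm{res}(hPfK)=\int h\,D_Pf\,d\mu$, where $D_P$ is a differential operator with principal symbol $c_n|\xi|^n$. By Proposition 1, the equation $\mathrm{Ric}^{\rm res}=\lambda\mathbf g_P$ therefore forces $\lambda=-c_n/2$, and forces $P$ to be differential.

Call $P$ *admissible* if it is a real symmetric differential operator with principal symbol $|\xi|^n$ and $P1=0$. For now we impose nothing further on its kernel, and $K$ denotes a parametrix.

For a differential operator $D$, the density $\mathrm{res}_y(DK)$ depends only on the coefficients of $D$ at $y$. So there is a unique formal power series $\gamma_y$ at $y$ with
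$$\mathrm{res}_y(DK)=(D\gamma_y)(y)\,d\mu(y)\quad\text{for all }D,$$
and $\gamma_y(y)=c_n$. It is unchanged by the conformal change above, which replaces $K$ by $Ke^{n\phi}$. Put
$$E_Pf(y)=P\big(f\,(\gamma_y-c_n)\big)(y).$$
Then
$$\mathrm{res}(PfKh)=c_n\,p(f,h)+\int h\,E_Pf\,d\mu .$$
We call $P$ an *Einstein operator* if $E_P=0$. This is a local and conformally invariant condition.

The operator $E_P$ is real and symmetric, so its order is even. This order is less than $n$. Also $E_P1=0$, so $E_P$ vanishes as soon as its order is at most $0$.

We shall use the following observation. If a series $\delta$ vanishes to order $r$ at $y$, with leading term $F$, then
$$f\mapsto P(f\delta)(y)\ \text{ has order }\le n-r\text{ and symbol }\ F(-i\partial)|\xi|^n .\tag{4.1}$$

• *Harmonic decomposition.* The space $\mathcal P_d$ of homogeneous polynomials of degree $d$ is the sum of the spaces $|\xi|^{d-l}\mathcal H_l$, where $\mathcal H_l$ consists of harmonic polynomials of degree $l$. We call $l$ the *type*, and write $\mathcal P_d^{\le j}$ for the sum of the types $l\le j$. Define
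$$\mathcal C_j:\mathcal P_j\to\mathcal P_{n-j},\quad F\mapsto F(\partial)|\xi|^n,$$
$$\mathcal M_j:\mathcal P_{n-j}\to\mathcal P_j,\quad s\mapsto\int_{|\eta|=1}(v\cdot\eta)^js(\eta)\,d\eta .$$

**Lemma 2.** *Both maps preserve types, and each is nonzero on the type $l$ exactly when $l\le\min(j,n-j)$. In particular $\mathcal C_j$ is injective for $j\le m$, and $\mathcal C_j\mathcal M_j$ is bijective on $\mathcal P_{n-j}^{\le j}$ and kills the other types.*

**Proof.** For $Y\in\mathcal H_l$,
$$Y(\partial)|\xi|^n=n(n-2)\cdots(n-2l+2)\,|\xi|^{n-2l}Y,\qquad\partial^2(|\xi|^aY)=a(a+2l+n-2)|\xi|^{a-2}Y .$$
So for $j=2r+l$, the image $\mathcal C_j(|v|^{2r}Y)$ is nonzero exactly when $l+r\le m$, that is, when $l\le n-j$. The map $\mathcal M_j$ is $O(n)$-equivariant, and it kills $s$ exactly when $s$ is orthogonal to $\mathcal P_j$ on the sphere. ∎

**Lemma 3.** *Let $P$ be admissible and $j$ even, with $2\le j\le n-2$.*

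*(i) If $E_P$ has order $\le n-j$, then $\sigma_{n-j}(E_P)\in\mathcal P_{n-j}^{\le j}$.*

*(ii) If $P+S$ is admissible and $S$ has order $\le n-j$ with symbol $s$, then $E_{P+S}-E_P$ has order $\le n-j$ and symbol $-\frac{1}{(2\pi)^nj!}\mathcal C_j\mathcal M_js$.*

**Proof.** (i) There is nothing to prove if $j\ge m$. If $j<m$, then $\mathcal C_r$ is injective for $r<j$, so (4.1) forces $\gamma_y-c_n$ to vanish to order $j$. The symbol then lies in the image of $\mathcal C_j$.

(ii) The parametrix changes by an operator with principal symbol $-s|\xi|^{-2n}$. So the new series $\gamma'_y$ agrees with $\gamma_y$ below degree $j$, and the difference has leading term $-\frac{i^j}{(2\pi)^nj!}\mathcal M_js$. Now
$$(E_{P+S}-E_P)f(y)=P\big(f(\gamma_y'-\gamma_y)\big)(y)+S\big(f(\gamma_y'-c_n)\big)(y).$$
The second term has order less than $n-j$, and (4.1) applies to the first. ∎

• *The canonical solution.* Consider the operators satisfying a Levi condition:
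$$\mathcal L=\Big\{\sum_{r=0}^mB_r\Delta^{m-r}\ :\ B_r\text{ differential of order}\le r\Big\}.$$
Since $[\Delta,B]$ has order at most $\mathrm{ord}B+1$, the space $\mathcal L$ is spanned over $C^\infty(M)$ by the products of $m$ factors, each equal to $\Delta$ or of order $\le1$. So $\mathcal L$ is closed under adjoints and depends only on $[g]$.

Suppose that $\sum_{r\ge r_0}B_r\Delta^{m-r}$ has order less than $n-r_0$, where $r_0<m$. Then $B_{r_0}$ has order less than $r_0$, and $B_{r_0}\Delta$ can be absorbed in $B_{r_0+1}$. So for $j\le m$, the symbols $\sigma_{n-j}$ of the elements of $\mathcal L$ of order $\le n-j$ are the multiples of $|\xi|^{n-2j}$. For $j\ge m$ they are arbitrary. In both cases they are exactly the sections of $\mathcal P_{n-j}^{\le j}$.

**Theorem 2.** *Every even dimensional $(M,g)$ has exactly one Einstein operator $P_g^E$ in $\mathcal L$. It is locally determined by $g$, and*
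$$P^E_{e^{2\phi}g}=e^{-n\phi}P_g^E .$$
*If $n\le4$, it is the only Einstein operator.*

**Proof.** Start from $P=\Delta^m$ and let $j=2,4,\dots,n-2$ in turn. Suppose that $E_P$ has order $\le n-j$. By Lemmas 2 and 3, a unique section $s$ of $\mathcal P_{n-j}^{\le j}$ cancels its symbol. Choose a real operator in $\mathcal L$ of order $n-j$ with symbol $s$, symmetrize it, and subtract its value on $1$. Adding the result to $P$ lowers the order of $E_P$ to at most $n-j-2$. After the last step $E_P=0$.

If two solutions in $\mathcal L$ differed, their difference would have even order $n-j$, with $2\le j\le n-2$. Its symbol would be a nonzero section of $\mathcal P_{n-j}^{\le j}$ killed by $\mathcal C_j\mathcal M_j$, which is impossible. This argument is local, and it gives conformal covariance too. If $n\le4$, the only possible case is $n-j=j=2$, where the condition on types is automatic. ∎

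**Corollary 1.** *Let $w\ge2$ be even with $m-2\le w<m$, and let $s$ be a section of $\mathcal P_{n-w}$ of type $l>w$. There is exactly one Einstein operator $P$ such that $P-P_g^E$ has order $\le n-w$ and symbol $s$.*

**Proof.** Add to $P_g^E$ a real symmetric operator with symbol $s$ that kills constants. Since $\mathcal C_w\mathcal M_ws=0$, the new $E_P$ has order $\le n-w-2$. Continue as above. The remaining steps have $j\ge m$, so $\mathcal C_j\mathcal M_j$ is bijective on $\mathcal P_{n-j}$. This gives uniqueness. ∎

## 5. The case of the GJMS operator

The critical GJMS operator $P_g$ is admissible and conformally covariant. It is given by a universal polynomial in the curvature and its covariant derivatives, and it equals $\Delta^m$ when $g$ is Ricci flat [GJMS], [GZ], [FG]. For $n=2$ it is $\Delta$, and for $n=4$ it is the Paneitz operator.

**Theorem 3.** *The critical GJMS operator is an Einstein operator if and only if $n\le4$ or $g$ is locally conformally flat. In these cases it equals $P_g^E$.*

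**Proof.** For $n=2$ this is Theorem 2, so let $n\ge4$. On flat space $\gamma_y=c_n$. By conformal invariance the same holds for every locally conformally flat metric, so $E_{P_g}=0$ there. In that case $P_g\in\mathcal L$, since it is locally $\Delta^m$ for a flat representative.

In general, let $\gamma^{(r)}(v)$ be the term of degree $r$ of $\gamma_y$ in normal coordinates. It is an $O(n)$-equivariant polynomial in the jets of $g$, and by scaling it involves exactly $r$ derivatives. Weyl's invariant theory gives $\gamma^{(1)}=0$, and shows that:

- $\gamma^{(2)}$ is a combination of $\mathrm{Ric}_g(v,v)$ and $\mathrm{Scal}\,|v|^2$;
- $\gamma^{(3)}$ is a combination of $\nabla_v\mathrm{Ric}_g(v,v)$ and $\nabla_v\mathrm{Scal}\,|v|^2$;
- the mean $\kappa$ of $\gamma^{(4)}$ over the unit sphere is a combination of $|\mathrm{Weyl}|^2$, $|\mathrm{Ric}_g|^2$, $\mathrm{Scal}^2$ and $\Delta\mathrm{Scal}$.

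All three vanish for the metrics $e^{2\phi}dx^2$. Taking for $\phi$ homogeneous polynomials of degrees $2$, $3$ and $4$, we find
$$\gamma^{(2)}=\gamma^{(3)}=0,\qquad\kappa=\kappa_n|\mathrm{Weyl}|^2$$
for a constant $\kappa_n$. By (4.1), $E_{P_g}$ has order $\le n-4$ and symbol $\mathcal C_4\gamma^{(4)}$. For $n=4$ it therefore vanishes.

It remains to show that $\kappa_n\ne0$ for $n\ge6$. By Lemma 2, $E_{P_g}=0$ will then force the Weyl tensor to vanish.

Take a Ricci flat metric which is not flat, such as $K3\times T^{n-4}$, so that $P_g=\Delta^m$. Write the heat kernel expansion as $(4\pi t)^{-m}e^{-|v|^2/4t}\sum u_jt^j$. The density $\mathrm{res}_y(D\Delta^{-m})$ is $2/\Gamma(m)$ times the coefficient of $t^{-m}$ in $(De^{-t\Delta})(y,y)$. Hence
$$\gamma_y=c_n\sum_j\frac{(-|v|^2/4)^j}{j!}\,u_j .$$

Let $V(v)=\frac1{360}\sum_{a,b}\mathrm{Rm}(v,e_a,v,e_b)^2$. The expansion of the volume element [Gr] gives $u_0=1+V+O(|v|^5)$. The transport equations
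$$(v\cdot\partial+j)(u_j/u_0)=-u_0^{-1}\Delta u_{j-1}$$
then give $u_1=\frac13\partial^2V+O(|v|^3)$ and $u_2=\frac16\partial^2\partial^2V+O(|v|)$.

If $\bar V$ is the spherical mean of $V$, the means of $\partial^2V$ and $\partial^2\partial^2V$ are $4(n+2)\bar V$ and $8n(n+2)\bar V$. So
$$\kappa=c_n\bar V\Big(1-\frac{n+2}3+\frac{n(n+2)}{24}\Big)=c_n\bar V\,\frac{(n-2)(n-4)}{24}.$$
Since $\bar V>0$ wherever the curvature is nonzero, $\kappa_n\neq0$ for $n\ge6$. ∎

## 6. Positive solutions

*The operator $P_g^E$ may have negative eigenvalues. We remove them with rapidly oscillating perturbations.*

**Theorem 4.** *For every closed connected $M$ of even dimension $n$, the space $C^\infty(M,G)/G$ has a positive definite critical metric with*
$$\mathrm{Ric}^{\rm res}=-\frac{c_n}2\,\mathbf g_P .$$

*(i) If $n\ne4$, there is one over every conformal class.*

*(ii) If $n=4$, there is one over $[g]$ if and only if the Paneitz operator is nonnegative with only the constants in its kernel, and it is then unique. This condition can fail, but every metric is a uniform limit of metrics that satisfy it.*

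For earlier positivity criteria for the Paneitz operator, under curvature assumptions, see [GV].

We need one estimate. Let $A$ be a smooth tensor field, with $d\psi\ne0$ on its support. For $1\le j\le m$, integrating by parts $m-j$ times gives
$$\Big|\int e^{iN\psi}A(\nabla^jf,\nabla^jf)\,d\mu\Big|\le CN^{j-m}\|f\|_{H^m}^2 .\tag{6.1}$$

**Proof of (i).** For $n=2$ take $P=\Delta$. Let $n\ge6$, and set
$$(w,a)=(m-1,0)\ \text{ if $m$ is odd},\qquad(w,a)=(m-2,1)\ \text{ if $m$ is even}.$$
Put $l=w+2\ge4$. Then $w+a=m-1$ and $l+2a=n-w$.

*Step 1: a family of solutions.* Let $T$ be a field of harmonic polynomials of degree $l$ on $T^*M$. Let $P(T)$ be the Einstein operator of Corollary 1 with $s=|\xi|^{2a}T$. Subtracting leading terms one at a time, we can write uniquely
$$P(T)-P_g^E=\sum_{j=1}^{(n-w)/2}(\nabla^j)^*A_j\nabla^j,$$
where $A_j$ is a symmetric $2j$-tensor.

In normal coordinates, the coefficients of $E_P$ are polynomials in the jets of $g$ and of the coefficients of $P$. Each correction is obtained from them by a fixed equivariant linear map. So $A_j$ is a universal polynomial in the covariant derivatives of $T$ and of the curvature, and it vanishes when $T=0$.

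By scaling, $A_j$ is homogeneous of weight $n-2j$, where $T$ counts $w$, the curvature counts $2$, and each derivative counts $1$. A monomial of degree $e$ in $T$ thus has at most $n-2j-ew$ derivatives on its factors $T$. The monomials attaining this bound are those of flat space.

*Step 2: the oscillating data.* Call $Y\in\mathcal H_l$ *transverse* to a covector $k\ne0$ if $(k\cdot\partial)Y=0$. On flat space, with $T=\epsilon Y\cos(k\cdot x)$, let $B(Y,k)\in\mathcal P_2$ be the coefficient of $\epsilon^2$ in the mean value of $A_1$. The map $B$ is equivariant and quadratic in $Y$, and $B(Y,ck)=c^{2a}B(Y,k)$. The Appendix shows that
$$\mathrm{tr}\,B(Y,k)>0\quad\text{for every nonzero transverse }Y.\tag{6.2}$$

Fix such a pair, and take coordinates orthonormal at a point $x_0$. For each signed permutation matrix $\tau$, put $\phi_\tau=\tau k\cdot x$. Extend $\tau Y$ to a local field $T_\tau$ of harmonic polynomials transverse to $d\phi_\tau$. At $x_0$, the sum $\sum_\tau B(T_\tau,d\phi_\tau)$ is invariant under signed permutations and has positive trace. It is therefore positive definite near $x_0$.

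Cover $M$ by finitely many such neighbourhoods, with one cutoff function for each. We get finitely many triples $(\chi_\nu,T_\nu,\phi_\nu)$ such that
$$\bar A=\sum_\nu\chi_\nu^2B(T_\nu,d\phi_\nu)$$
is positive definite on $M$.

Replacing $(T_\nu,\phi_\nu)$ by $(c_\nu^{-a}T_\nu,c_\nu\phi_\nu)$ does not change $\bar A$. With rapidly increasing constants $c_\nu$, we arrange that $|d\phi_\nu|\ne|d\phi_{\nu'}|$ on $\mathrm{supp}\,\chi_\nu\cap\mathrm{supp}\,\chi_{\nu'}$ for $\nu\ne\nu'$. Now set
$$T=\Lambda N^{-a}\sum_\nu\chi_\nu T_\nu\cos(N\phi_\nu).\tag{6.3}$$

*Step 3: the limit $N\to\infty$, with $\Lambda$ fixed.* The part of $A_j$ of degree $e$ in $T$ is a finite sum of terms $N^be^{iN\psi}A$. Here $A$ is independent of $N$, and $b\le n-2j-e(m-1)$. We estimate their contributions to the quadratic form, relative to $\|f\|_{H^m}^2$.

- For $e=1$, the phases are $\pm\phi_\nu$, and (6.1) gives $O(N^{1-j})$. When $j=1$, the coefficient of the highest power $N^{m-1}$ is an equivariant function of $(T_\nu,d\phi_\nu)$, linear in $T_\nu$, with values in $\mathcal P_2$. It vanishes, because the representation $\mathcal H_l(\mathbb R^{n-1})$ of the stabilizer of $d\phi_\nu$ does not occur in $\mathcal P_2$ for $l>2$. So all these terms are $O(N^{-1})$.
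- For $e=2$, we have $b\le2-2j$. The phases $\pm\phi_\nu\pm\phi_{\nu'}$ have no critical points, except for $\phi_\nu-\phi_\nu$. So everything is $O(N^{-1})$, except for the term $\Lambda^2\bar A$ in $A_1$.
- For $e\ge3$, we have $b<0$.

Consequently
$$\int fP(T)f\,d\mu=\int fP_g^Ef\,d\mu+\Lambda^2\!\int\bar A(df,df)\,d\mu+O(N^{-1})\|f\|_{H^m}^2 .\tag{6.4}$$
By the inequalities of Gårding and Poincaré, for large $\Lambda$ the first two terms on the right are at least $c\|f\|_{H^m}^2$ on functions of mean zero, with $c>0$. For large $N$, the operator $P(T)$ is then positive modulo constants. ∎

**Proof of (ii).** The criterion and uniqueness follow from Theorems 2 and 3. The Paneitz form is
$$\int\big((\Delta f)^2+A_g(df,df)\big)\,d\mu,\qquad A_g^{bc}=\tfrac23\mathrm{Scal}\,g^{bc}-2\,\mathrm{Ric}_g^{bc}.$$
On a product of two hyperbolic surfaces the operator is $\Delta(\Delta-\frac23)$. It has a negative eigenvalue if one factor has first nonzero eigenvalue less than $\frac23$.

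For the last claim we repeat the construction with $(w,a,l)=(0,1,2)$. We view $T$ as a trace-free symmetric endomorphism and define $g_N$ by $|\xi|_{g_N}^2=\langle\xi,e^T\xi\rangle_g$. The volume form is unchanged, and $g_N\to g$ uniformly. The role of $A_1$ is played by $A_{g_N}-A_g$, which contains at most two derivatives of $T$. Three points need checking.

First, we need one pair satisfying (6.2). Take the metric $dx_1^2+e^{2u}dx_2^2+e^{-2u}dx_3^2+dx_4^2$, with $u=\epsilon\cos x_1$. Then
$$\mathrm{Scal}=\mathrm{Ric}^{11}=-2u'^2,\qquad\mathrm{Ric}^{22}=-u''e^{-2u},\qquad\mathrm{Ric}^{33}=u''e^{2u},\qquad\mathrm{Ric}^{44}=0 .$$
The mean of $\sum_bA^{bb}$ is $\frac{10}3\epsilon^2+O(\epsilon^3)$, as required.

Second, for $T$ as in (6.3), transversality gives $\mathrm{div}(e^T)=O(N^{-1})$. Hence
$$\Delta_{g_N}f=\Delta_gf+O(N^{-1})\big(|\nabla^2f|+|df|\big).$$

Third, the highest linear term no longer vanishes. By equivariance, it is a constant times $N\sum_\nu\chi_\nu|d\phi_\nu|^2T_\nu\cos(N\phi_\nu)$. In coordinates with $x_1=\phi_\nu$, its contribution is made of integrals
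$$N\int e^{\pm iNx_1}A^{bc}\,\partial_bf\,\partial_cf\,dx,\qquad b,c\ge2 .$$
Integrate by parts twice in $x_1$. In the terms containing $\partial_c\partial_1^2f$, integrate by parts once in $x_c$, which does not affect the exponential. The result is $O(N^{-1})\|f\|_{H^2}^2$.

The other terms are estimated as in Step 3. So (6.4) holds with the Paneitz operator of $g_N$ on the left, and we conclude as before. ∎

## 7. The first Chern form on the based loop group for arbitrary weights

Let $M=S^1$, with coordinate $z=e^{it}$. Let $H_+$ be spanned by the $z^jc$ with $j\ge1$ and $c\in\mathfrak g_{\mathbb C}$. The Kähler connection on $H_+$ is [CDMP, Lemma 7]
$$\phi(z^ra)\,z^jc=\frac{j}{j+\max(r,0)}\,z^{r+j}[a,c]\quad\text{if }r+j\ge1,$$
and zero otherwise. Extend its curvature $\Omega$ by zero on the other Fourier modes, and put $r_1^Q=\mathrm{tr}^Q\Omega$. We use the known identity $r_1^{Q_0}=-i\omega$ for diagonal weights $Q_0$ [F, Theorem 2.20], [CDMP, Proposition 8].

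**Theorem 5.** *For a left invariant weight $Q$ with principal symbol $\sigma_Q$, the following are equivalent:*

1. *$r_1^Q$ is closed;*
2. *$r_1^Q=-i\omega$;*
3. *$\mathrm{tr}\big(\mathrm{ad}_a\log\sigma_Q(t,1)\big)=0$ for all $a\in\mathfrak g$ and all $t$.*

Condition 3 holds for every odd-class weight and for every weight with scalar principal symbol. It fails for $\sigma_Q=\xi^2\exp(i\,\mathrm{sign}(\xi)\,\mathrm{ad}_a)$ with $a\ne0$.

**Proof.** By the formula for $\phi$, the operator $\Omega(X,Y)$ has order $\le-1$. For $\xi>0$ its leading symbol is $\xi^{-1}\mathrm{ad}_{S(X,Y)}$, where
$$S(z^ra,z^jb)=\tfrac12\big(|r+j|-|r|-|j|\big)\,z^{r+j}[a,b].$$
So (1.1) gives $r_1^Q=-i\omega-\ell\circ S$, with
$$\ell(W)=\frac1{2\pi q}\int_0^{2\pi}\mathrm{tr}\big(\mathrm{ad}_{W(t)}\log\sigma_Q(t,1)\big)\,dt .$$
Thus 3 implies 2, and 2 implies 1.

Assume 1. Take the based loops $X=(z-1)a$, $Y=(z^2-1)a$ and $Z=(z^{-k}-1)c$, with $k\ge3$. Then $[X,Y]=0$ and
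$$S([Y,Z],X)+S([Z,X],Y)=-z^{1-k}(z-1)^2[a,[a,c]].$$
Since $\ell\circ S$ is closed, $\ell$ kills the right side. The elements $[a,[a,c]]$ span $\mathfrak g$. So for each $b\in\mathfrak g$, the sequence $\ell(z^jb)$ is an affine function of $j$ for $j\le0$. It tends to zero as $j\to-\infty$, so it vanishes for $j\le 0$. Replacing $z$ by $z^{-1}$ treats $j\ge0$. Hence $\ell=0$, which is 3. ∎

## Appendix. A plane wave computation

*We prove (6.2) for $n\ge6$, with the notation of section 6.*

Work on $\mathbb R^n/2\pi\mathbb Z^n$ with $k=e_n$, which is enough by equivariance and homogeneity. Put $\pi(\eta)=|\eta|^n$ and $\eta_\pm=\eta\pm k/2$.

Let $\oint F$ be the integral over the unit sphere of the term of degree $-n$ in the expansion of $F(\eta)$ at infinity. This functional is invariant under translations of $\eta$. Denote matrix elements in the Fourier basis by $\langle\eta'|A|\eta\rangle$. For $T=\epsilon Y\cos(k\cdot x)$, write
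$$P=P(T)=\Delta^m+\epsilon S+\epsilon^2S'+\cdots$$

At first order each $A_j$ involves an even number of derivatives of $T$, so it is a constant tensor times $\cos(k\cdot x)$. The only nonzero matrix elements of $S$ are therefore
$$\langle\eta_\pm|S|\eta_\mp\rangle=\tfrac12s(\eta),$$
where $s$ is an even polynomial with leading term $|\eta|^{2a}Y$. The map $Y\mapsto s$ is $O(n-1)$-equivariant. Hence $s=Y$ if $a=0$, and $s=(|\eta|^2+b)Y$ for some constant $b$ if $a=1$.

Let $U(\eta)=\langle\eta|S'|\eta\rangle$. The quadratic part of this polynomial is $B=B(Y,k)$.

• *The equations.* Tested on exponentials, the Einstein equation reads
$$\oint\sum_{\eta'}\langle\eta+\xi'|P|\eta'+\xi\rangle\langle\eta'|K|\eta\rangle=|S^{n-1}|\,\langle\xi'|P|\xi\rangle .$$
For a polynomial $F$, we have $\oint F(\eta+\xi)/\pi(\eta)=|S^{n-1}|F(\xi)$. So the term $\Delta^{-m}$ of $K$ accounts exactly for the right side. The order $\epsilon$, with $\xi'=\xi+k$, gives
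$$\oint\frac{\pi(\eta+\xi)\,s(\eta)}{\pi(\eta_+)\pi(\eta_-)}=0 .\tag{A.1}$$
The order $\epsilon^2$, with $\xi'=\xi$, gives
$$\oint\frac{\pi(\eta+\xi)U(\eta)}{\pi(\eta)^2}=\frac14\sum_\pm\oint\frac{\pi(\eta+\xi)\,s(\eta_\pm)^2}{\pi(\eta)^2\,\pi(\eta\pm k)}-\frac12\oint\frac{s(\eta+\xi)\,s(\eta)}{\pi(\eta_+)\pi(\eta_-)} .\tag{A.2}$$
Both identities are polynomial in $\xi$, so they hold for all real $\xi$.

If $a=1$, then $l=m$, and $Y(\partial)\pi$ is a nonzero multiple of $Y$. Applying $Y(\partial_\xi)$ to (A.1) at $\xi=0$ gives
$$\oint\frac{Ys}{\pi(\eta_+)\pi(\eta_-)}=0 .\tag{A.3}$$

Now apply $\partial_\xi^2$ to (A.2) at $\xi=0$. The last term drops out. Indeed, $\partial^2s=0$ if $a=0$, while for $a=1$ it is a multiple of $Y$ and (A.3) applies. Since $\partial^2\pi=n(2n-2)|\eta|^{n-2}$, we obtain
$$\int_{S^{n-1}}B=\frac12\oint s(\eta)^2\,|\eta_-|^{-n-2}\,|\eta_+|^{-n}.\tag{A.4}$$

• *The case $a=0$.* The integrand has degree $-n$, so $\int B=\frac12\int Y^2>0$.

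• *The case $a=1$.* Put $t=k\cdot\eta/|\eta|$. As $Y$ does not involve $\eta_n$, Gaussian integration gives $\int Y^2t^2=\frac1{4m}\int Y^2$ on the sphere. We have the expansions
$$|\eta_+|^{-n}|\eta_-|^{-n}=|\eta|^{-2n}\Big(1+\frac{mt^2-m/2}{|\eta|^2}+\cdots\Big),$$
$$|\eta_-|^{-n-2}|\eta_+|^{-n}=|\eta|^{-2n-2}\Big(1+\frac t{|\eta|}+\frac{(m+1)t^2-(2m+1)/4}{|\eta|^2}+\cdots\Big).$$
The first expansion and (A.3) give $b=\frac m2-\frac14$. The second and (A.4) then give
$$\int_{S^{n-1}}B=\frac12\Big(2b+\frac{m+1}{4m}-\frac{2m+1}4\Big)\int Y^2=\frac12\Big(\frac{m-1}2+\frac1{4m}\Big)\int Y^2>0 .$$

The integral of $B$ over the sphere is a positive multiple of its trace, so (6.2) follows. ∎
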